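\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\eps{\varepsilon}

\title[The scope of Aliprantis's theorems]{The exact scope of Aliprantis's theorems on locally solid completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muñoz-Lahoz, Taylor and Tradacete recently showed that five theorems of Aliprantis on completions of locally solid vector lattices fail without metrizability. We determine, for each theorem, the directed sets $P$ such that it holds for all topologies generated by an increasing family of Riesz pseudonorms indexed by $P$. For four of them, $P$ must have countable cofinality. The fifth, on property (B, i), holds in a strictly larger class, which we characterize and which includes all totally ordered sets. In ZFC, all five fail for spaces of character $\aleph_1$, for spaces with an $\omega^\omega$-base, and for barrelled bornological spaces. The counterexamples are Dedekind complete, except for the $\sigma$-Lebesgue property, where this is impossible.
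\end{abstract}

\maketitle

\section{Introduction}

In 1974, C.\ D.\ Aliprantis \cite{Al} studied the relation between a Hausdorff locally solid vector lattice $X$ and its topological completion $\hat X$. For metrizable $X$ he proved the following five statements, and he asked whether they hold in general. The terms are recalled in Sections \ref{sec:q1}--\ref{sec:q5}.
\begin{enumerate}[(S1)]
\item If $X$ is $\sigma$-Lebesgue, then so is $\hat X$.
\item If $X$ has property (B, i), then so does $\hat X$.
\item Each element of $\hat X_+$ is the limit of a decreasing sequence of upper elements.
\item If $X$ has the generalized (A, 0) property, then $X$ is regular in $\hat X$.
\item If $X$ is regular in $\hat X$, then $X$ is order dense in $\hat X$.
\end{enumerate}
D.\ Muñoz-Lahoz, M.\ A.\ Taylor and P.\ Tradacete \cite{MTT} have now given a counterexample to each. The failure of (S1) was announced in \cite{ML}, and the example for (S5) is due to E.\ Bilokopytov \cite{Bi}. None of these lattices is Dedekind complete, and the topologies for (S2)--(S5) have character at least the dominating number $\mathfrak d$, which may exceed $\aleph_1$. So one may still hope to replace metrizability by a milder condition on the neighborhoods of zero, by order completeness, or by barrelledness. The purpose of this paper is to decide these possibilities.

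Let $P$ be a directed set. We say that $X$ is \emph{of type $P$} if its topology is generated by Riesz pseudonorms $(\rho_p)_{p\in P}$ such that $\rho_p\le\rho_q$ whenever $p\le q$. Every locally solid vector lattice is of some type, and the metrizable ones are those of type $\N$. A space of type $P$ has a decreasing base at zero indexed by $P\times\N$, so this is a version of the $P$-bases studied in topological algebra \cite{Ba,Fe}.

\begin{thm}\label{thm:A}
Let $P$ be a directed set.
\begin{enumerate}
\item Each of (S1), (S3), (S4) and (S5) holds for all Hausdorff locally solid vector lattices of type $P$ if and only if $P$ has countable cofinality.
\item (S2) holds for all Hausdorff locally solid vector lattices of type $P$ if and only if $P$ satisfies both of the following conditions.
\begin{enumerate}[(P1)]
\item Every uncountable subset of $P$ has an infinite subset that is bounded above.
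\item For every increasing map $h\colon P\to\N^\N$ there is $g\in\N^\N$ such that, for each $p\in P$, we have $h(p)(n)\le g(n)$ for all large $n$.
\end{enumerate}
\end{enumerate}
Whenever a statement fails, there is a locally convex-solid counterexample of type $P$. It is uniformly complete for (S1), and Dedekind complete for (S2)--(S5).
\end{thm}

Condition (P1) is known as calibre $(\omega_1,\omega)$. The next result concerns the \emph{order topology}, which is generated by all lattice seminorms and therefore depends only on the lattice.

\begin{thm}\label{thm:B}
Each of (S1)--(S5) fails for a vector lattice whose order topology is Hausdorff, barrelled and bornological. The lattice can be taken uniformly complete for (S1), and Dedekind complete for (S2)--(S5).
\end{thm}

The exception in both theorems is necessary, because (S1) holds for all Dedekind $\sigma$-complete lattices (Section \ref{sec:q1}). We treat the restrictions in the two theorems separately, and do not determine which types admit barrelled counterexamples.

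\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Each of (S1)--(S5) fails for a topology generated by $\aleph_1$ lattice seminorms. For (S2)--(S5), the lattice can be taken to be $L_\infty(\{0,1\}^{\omega_1})$.
\item Each of (S1)--(S5) fails for a locally convex-solid vector lattice with an $\omega^\omega$-base.
\item (S2) holds whenever the topology is generated by a totally ordered family of Riesz pseudonorms.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), use Proposition \ref{prop:P1} and the examples of type $\omega_1$ in Theorems \ref{thm:q1}, \ref{thm:q3}, \ref{thm:q4} and \ref{thm:q5}. For (ii), note that $\N^\N$ has uncountable cofinality, fails (P2), and is order isomorphic to $\N^\N\times\N$.

For (iii), let $P$ be totally ordered. If $Q\subseteq P$ has no infinite bounded subset, then each element of $Q$ has finitely many predecessors in $Q$, so $Q$ is countable. This gives (P1). If $P$ has countable cofinality, (P2) follows by diagonalization. Otherwise every countable subset of $P$ is bounded, so every increasing map $P\to\N$ is bounded, and (P2) holds again.
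\end{proof}

Sections \ref{sec:q1}--\ref{sec:q5} treat the five statements in order, and their final theorems together give Theorems \ref{thm:A} and \ref{thm:B}. Several mechanisms come from \cite{Bi,MTT}, notably the splitting of a space into two pieces on which continuity is tested separately. We indicate these as they appear.

\subsection{Preliminaries and notation}\label{sec:prelim}

Our general reference is \cite{AB}. We regard $X$ as a sublattice of $\hat X$. A \emph{Riesz pseudonorm} is a subadditive map $\rho\colon X\to[0,\infty)$ such that $\rho(x)\le\rho(y)$ when $|x|\le|y|$, and $\rho(tx)\to0$ as $t\to0$. A generating family of Riesz pseudonorms on $X$ extends by continuity to one on $\hat X$. If a lattice seminorm is additive on $X_+$, then every increasing sequence in $X_+$ that is bounded for it is Cauchy for it.

Let $\mathcal S$ be an upward directed family of sets covering a set $T$. The real functions on $T$ that are bounded on each member of $\mathcal S$ form a complete Hausdorff locally convex-solid vector lattice under uniform convergence on the members of $\mathcal S$. The completion of any sublattice is thus its closure, with the pointwise order.

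On a uniformly complete vector lattice, the order topology is the inductive limit topology of the principal ideals, which are Banach spaces. Hence it is barrelled and bornological \cite[Chapter V]{Sc}. Recall that Lindelöf Tychonoff spaces are realcompact, as are discrete spaces of cardinality at most $2^{2^{\mathfrak c}}$ \cite[Chapters 8 and 12]{GJ}. The next fact is known (see \cite{FP}), and we include its short proof.

\begin{lem}\label{lem:realcompact}
If $S$ is realcompact, then every lattice seminorm $\rho$ on $C(S)$ is continuous for the compact-open topology.
\end{lem}

\begin{proof}
The null ideal of $\rho$ in $C(\beta S)$ is norm closed, so it consists of the functions vanishing on some closed $K\subseteq\beta S$. It follows that $\rho(f)\le\rho(1)\sup_K|f|$ for bounded $f$. Suppose that $z\in K\setminus S$. By realcompactness, some $g\in C(\beta S)$ vanishes at $z$ and is strictly positive on $S$. Then $g_n=(1/n-g)^+$ has $\rho(g_n)>0$, and $\sum_n ng_n/\rho(g_n)$ is a locally finite sum on $S$ whose seminorm is at least $n$ for every $n$. This is absurd, so $K\subseteq S$. The estimate extends to all $f\in C(S)$ because $|f|\le |f|\wedge n+f^2/n$.
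\end{proof}

Let $\Gamma$ be an uncountable set, and let $\Omega$ be the compact group $\{0,1\}^\Gamma$. For $i\in\{0,1\}$, let $\Sigma_i$ consist of the points with all but countably many coordinates equal to $i$. Let $\sigma_i$ consist of those with all but finitely many coordinates equal to $i$. All four sets are dense in $\Omega$. The following observation is the way in which uncountable cofinality enters.

\begin{lem}\label{lem:tail}
Let $\Gamma=P$ be a directed set of uncountable cofinality, and put
\[
\Sigma_{i,p}=\{\,t\in\Sigma_i : t(q)=i\text{ for all }q\ge p\,\}.
\]
These sets increase with $p$, and every countable subset of $\Sigma_i$ is contained in one of them.
\end{lem}

\begin{proof}
The points of a countable subset of $\Sigma_i$ equal $i$ outside a common countable set $C\subseteq P$. Since $C$ is not cofinal, some $p$ lies below no element of $C$.
\end{proof}

Let $\lambda$ be the Haar measure on the product $\sigma$-algebra of $\Omega$, and let $M_\Gamma$ be the Stone space of its measure algebra. This compact space is extremally disconnected, and $L_\infty(\Omega)=C(M_\Gamma)$. We write $[E]$ for the clopen set corresponding to a measurable set $E$, and call $\lambda(E)$ its measure. There is a continuous map $\pi\colon M_\Gamma\to\Omega$ with $\pi^{-1}(V)=[V]$ for every clopen $V\subseteq\Omega$. Fixing more and more coordinates shows that each point of $M_\Gamma$ has clopen neighborhoods of arbitrarily small measure.

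Translation by $s\in\Omega$ induces a homeomorphism $z\mapsto s\cdot z$ of $M_\Gamma$, and $\pi(s\cdot z)=s+\pi(z)$. In particular, $\pi$ is onto. Measurable functions depend on countably many coordinates. So for each $f\in C(M_\Gamma)$ there is a countable $C\subseteq\Gamma$ such that
\begin{equation}\label{eq:dep}
f(s\cdot z)=f(s'\cdot z)\quad\text{for all }z\in M_\Gamma,\text{ whenever }s|_C=s'|_C.
\end{equation}
It follows that $\pi^{-1}(\Sigma_i)$ is dense in $M_\Gamma$. Indeed, given a clopen set $U\ni z$, take $C$ for $f=\chi_U$, and choose $s$ vanishing on $C$ such that $s+\pi(z)$ equals $i$ off $C$. Then $s\cdot z\in U\cap\pi^{-1}(\Sigma_i)$.

\section{Question 1}\label{sec:q1}

\subsection{Background}

\begin{defn}
A locally solid vector lattice is \emph{$\sigma$-Lebesgue} if every sequence $x_n\downarrow0$ converges to zero topologically.
\end{defn}

For metrizable spaces, (S1) is \cite[Theorem 5.1]{Al}. It also holds when $X$ is Dedekind $\sigma$-complete. In that case the $\sigma$-Lebesgue property makes every order bounded increasing sequence Cauchy, and this is known to imply that all nets $x_\alpha\downarrow0$ in $\hat X$ converge to zero \cite[Theorems 3.24 and 3.26]{AB}. In general, (S1) is false \cite[Theorem 2.5]{MTT}.

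\begin{question}
For which types does (S1) hold? Does it hold for the order topology?
\end{question}

\subsection{Solution}

As in \cite{MTT}, uncountably many isolated points and Dini's theorem will give the $\sigma$-Lebesgue property. We add the isolated points in the manner of the Alexandroff duplicate.

Let $P$ have uncountable cofinality, and take $\Gamma=P$. Fix distinct $q_1,q_2,\ldots\in P$, and let $L\subseteq\Sigma_0$ be the Cantor set of points that vanish at all other coordinates. Put $T=L\cup\Sigma_1$ and
\[
X=\{\,f|_T+e : f\in C(\Omega),\ e\in c_0(\Sigma_1)\,\},
\]
where $e$ is extended by zero on $L$. Continuous functions on $\Omega$ depend on countably many coordinates. Also, uncountably many points of $\Sigma_1$ agree with a given point on a given countable set of coordinates. Consequently, given $u_n=f_n|_T+e_n\in X$ for $n\in\N$ and $t\in\Omega$, there is $t'\in\Sigma_1$ with
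\begin{equation}\label{eq:copy}
f_n(t)=f_n(t')=u_n(t')\qquad(n\in\N).
\end{equation}
In particular $\|f\|_\infty\le\|f|_T+e\|_\infty$, so $X$ is closed in $\ell_\infty(T)$. It is a sublattice, since $\bigl||f+e|-|f|\bigr|\le|e|$. Thus $X$ is uniformly complete. We give it the topology of uniform convergence on the sets $L\cup\Sigma_{1,p}$, which is Hausdorff and of type $P$.

\begin{lem}
$X$ is $\sigma$-Lebesgue and $\hat X$ is not.
\end{lem}

\begin{proof}
Let $u_n=f_n|_T+e_n\downarrow0$ in $X$. For $t\in\Sigma_1$ we have $\chi_{\{t\}}\in X$, and therefore $u_n(t)\downarrow0$. By \eqref{eq:copy}, $(f_n)$ decreases to zero pointwise on $\Omega$, hence uniformly. Given $\eps>0$, choose $n$ with $f_n<\eps$. Then $u_n<2\eps$ outside a finite subset of $\Sigma_1$, so $\|u_m\|_\infty\le2\eps$ for large $m$. Thus $u_m\to0$.

Now let $V_n=\{t\in\Omega : t(q_1)=\dots=t(q_n)=0\}$ and $g_n=\chi_{L\cap V_n}$. Given $p$, choose $r\ge p$ different from every $q_k$. This is possible because the set of $r\ge p$ is cofinal, hence uncountable. The continuous function $t\mapsto(1-t(r))\chi_{V_n}(t)$ agrees with $g_n$ on $L\cup\Sigma_{1,p}$. Hence $g_n\in\hat X$. A positive lower bound of $(g_n)$ in $\hat X$ is continuous on $L$ and vanishes away from the non-isolated point $0\in L$, so it is zero. Therefore $g_n\downarrow0$ in $\hat X$, while $\sup_Lg_n=1$ for all $n$.
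\end{proof}

For the order topology, a small change to the example of \cite{MTT} is enough. Let $\Lambda$ be uncountable and $S=\N\sqcup\Lambda\sqcup\{\infty\}$. All points except $\infty$ are isolated, and the neighborhoods of $\infty$ omit finitely many points of $\N$ and countably many points of $\Lambda$. This space is Lindelöf, and its compact subsets meet $\Lambda$ in finite sets. By Lemma \ref{lem:realcompact}, the order topology of $C(S)$ is that of uniform convergence on $\N$ and pointwise convergence on $\Lambda$. The completion is $c\times\R^\Lambda$, which is not $\sigma$-Lebesgue because $c$ is not.

On the other hand, let $f_n\downarrow0$ in $C(S)$. Then $f_n\to0$ at each isolated point. Some $\xi\in\Lambda$ satisfies $f_n(\xi)=f_n(\infty)$ for all $n$, so also $f_n(\infty)\to0$. By Dini's theorem, $f_n\to0$ uniformly on compact sets. This completes the proof of the following result.

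\begin{thm}\label{thm:q1}
For every $P$ of uncountable cofinality, (S1) fails for a uniformly complete Hausdorff locally convex-solid vector lattice of type $P$. It also fails for a uniformly complete vector lattice with a Hausdorff order topology.
\end{thm}

\section{Question 2}\label{sec:q2}

\subsection{Background}

\begin{defn}
A locally solid vector lattice $X$ has \emph{property (B, i)} if the topologically bounded increasing sequences in $X_+$ are Cauchy.
\end{defn}

The metrizable case of (S2) is \cite[Theorem 5.3]{Al}. The counterexample in \cite[Theorem 3.6]{MTT} is a dense sublattice of the product of $c_0$ with $\mathfrak c$ real lines.

\begin{question}
For which types does (S2) hold? Does it hold for Dedekind complete lattices, or for the order topology?
\end{question}

\subsection{Solution}

We start with the positive result. The first step shows that order intervals behave as in a metrizable space. It is an analogue of the metrizability of precompact sets under (P1), proved for topological groups by Z.\ Feng \cite{Fe}.

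\begin{lem}\label{lem:interval}
Let $X$ be Hausdorff and of type $P$, where $P$ satisfies (P1). Suppose that every order bounded increasing sequence in $X_+$ is Cauchy. If $u\in X_+$, $e\in\hat X$ and $0\le e\le u$, then $e$ is the limit of a sequence in $X_+$.
\end{lem}

\begin{proof}
Write $[0,u]$ for the order interval in $X$. We claim that there are $p_1\le p_2\le\cdots$ such that, for all $p\in P$ and $\eps>0$, some $k$ satisfies
\begin{equation}\label{eq:claim}
x\in[0,u],\ \rho_{p_k}(x)<1/k\quad\Longrightarrow\quad\rho_p(x)\le\eps.
\end{equation}
Suppose not. Every countable subset of $P$ is dominated by an increasing sequence. So we can recursively choose $q_\xi\in P$ and $\eps_\xi>0$, for $\xi<\omega_1$, with this property: there are $x\in[0,u]$ with $\rho_{q_\xi}(x)>\eps_\xi$ at which any finitely many of the $\rho_{q_\eta}$, $\eta<\xi$, are as small as we wish. The $q_\xi$ are distinct, and uncountably many $\eps_\xi$ exceed a fixed $\eps>0$. By (P1), there are $\xi_1<\xi_2<\cdots$ among these indices and $q\in P$ with $q_{\xi_j}\le q$ for all $j$. Put $\nu_j=\rho_{q_{\xi_j}}$ and $\nu=\rho_q$, so that $\nu_j\le\nu$. Choose $y_i\in[0,u]$ with
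\[
\nu_i(y_i)>\eps,\qquad \nu_j(y_i)<2^{-i-2}\eps\quad(j<i).
\]

For fixed $l$, the sequence $(y_l\vee\dots\vee y_n)_{n\ge l}$ is Cauchy. Hence one of its terms, say $v_l$, satisfies $\nu((y_j-v_l)^+)<2^{-l-2}\eps$ for all $j\ge l$. Let $w_j=v_1\wedge\dots\wedge v_j$. Then $\nu((y_j-w_j)^+)<\eps/4$, and so $\nu_j(w_j)>3\eps/4$. Moreover,
\[
\nu_j(w_{j+1})\le\nu_j(v_{j+1})\le\sum_{i>j}\nu_j(y_i)<\eps/4.
\]
Thus $\nu(w_j-w_{j+1})>\eps/2$ for all $j$. But $(u-w_j)$ is increasing and order bounded, hence Cauchy. This contradiction proves the claim.

Since $e$ lies in the closure of $[0,u]$, there are $x_m\in[0,u]$ with $\rho_{p_m}(x_m-e)<1/m$. Given $p$ and $\eps$, take $k$ as in \eqref{eq:claim}, and let $m\ge2k$. Every $x\in[0,u]$ close enough to $e$ satisfies $\rho_{p_k}(x_m-x)<1/k$. Applying \eqref{eq:claim} to $|x_m-x|$ and letting $x\to e$ gives $\rho_p(x_m-e)\le\eps$. Hence $x_m\to e$.
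\end{proof}

\begin{prop}\label{prop:positive}
If $P$ satisfies (P1) and (P2), then (S2) holds for every Hausdorff locally solid vector lattice of type $P$.
\end{prop}

\begin{proof}
Let $X$ have property (B, i). Order intervals are topologically bounded, so Lemma \ref{lem:interval} applies. Suppose that $(z_n)\subseteq\hat X_+$ is increasing and bounded, but not Cauchy. After passing to a subsequence, there are $q\in P$ and $\eps>0$ such that $d_n=z_{n+1}-z_n$ satisfies $\rho_q(d_n)>2\eps$ for all $n$. Choose $u_n\in X_+$ with $\rho_q(u_n-d_n)<\eps$, and put $e_n=u_n\wedge d_n$. Then $\rho_q(e_n)>\eps$, and the partial sums of $\sum e_n$ are bounded.

By Lemma \ref{lem:interval}, there are $x_{n,k}\in X_+$ with $x_{n,k}\to e_n$ as $k\to\infty$. Define an increasing map $h\colon P\to\N^\N$ by
\[
h(p)(n)=\min\{\,m : \rho_p(x_{n,k}-e_n)\le2^{-n}\text{ for all }k\ge m\,\}.
\]
Take $g$ as in (P2), and let $x_n=x_{n,g(n)}$. For each $p$ we have $\rho_p(x_n-e_n)\le2^{-n}$ for all large $n$. So the partial sums of $\sum(x_n-e_n)$ are Cauchy, and in particular bounded. It follows that the partial sums of $\sum x_n$ form a bounded increasing sequence in $X_+$. By (B, i), $x_n\to0$. Then $e_n\to0$, a contradiction.
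\end{proof}

The next two examples show that both conditions are necessary. In each of them we find $e_n\in\hat X_+$ that do not tend to zero, although the sums $e_1+\dots+e_n$ are bounded. This rules out (B, i) for $\hat X$.

\begin{prop}\label{prop:P1}
On $L_\infty(\{0,1\}^{\omega_1})$ there is a Hausdorff topology, generated by $\aleph_1$ lattice seminorms, for which (S2) fails. It is of type $P$ for every $P$ that fails (P1).
\end{prop}

\begin{proof}
Take $\Gamma=\omega_1$ and $X=C(M_\Gamma)$. Let $\delta_\xi\in\Omega$ be the point whose only nonzero coordinate is $\xi$. For $n\in\N$, choose $z_n\in\pi^{-1}(\delta_n)$. We use the $L_1$-norm together with the seminorms
\[
\nu(f)=\sup_n2^{-n}|f(z_n)|,\qquad
\nu_\xi(f)=\sum_n2^{-n}|f(\delta_\xi\cdot z_n)|\quad(\omega\le\xi<\omega_1).
\]
A bounded increasing sequence in $X_+$ is Cauchy for $\|\cdot\|_1$ and for each $\nu_\xi$, by additivity. By \eqref{eq:dep}, there is $\xi$ such that $\nu\le\nu_\xi$ on the linear span of the sequence. Hence $X$ has (B, i).

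Fix $n$, and let $U$ decrease through the clopen neighborhoods of $z_n$. Then $\|\chi_U\|_1\to0$. For each infinite $\xi$, the set $U$ is eventually contained in $\{z : \pi(z)(n)=1,\ \pi(z)(\xi)=0\}$. It then contains no $z_m$ with $m\ne n$, and no $\delta_\xi\cdot z_m$. So the net $(2^n\chi_U)$ is Cauchy. Its limit $e_n\in\hat X_+$ is annihilated by $\|\cdot\|_1$ and by every $\nu_\xi$, and $\nu(e_n)=\nu(e_1+\dots+e_n)=1$.

Finally, if $P$ fails (P1), there are $q_\xi\in P$, for $\xi<\omega_1$, such that $\{\xi : q_\xi\le p\}$ is finite for each $p$. List our seminorms as $(\mu_\xi)_{\xi<\omega_1}$. The sums $\rho_p=\sum_{q_\xi\le p}\mu_\xi$ increase with $p$ and generate the same topology.
\end{proof}

\begin{prop}\label{prop:P2}
If $P$ fails (P2), then (S2) fails for a Dedekind complete Hausdorff locally convex-solid vector lattice of type $P$.
\end{prop}

\begin{proof}
Let $h$ witness the failure of (P2). Replacing $h(p)(n)$ by $\max_{m\le n}h(p)(m)$, we may assume that each $h(p)$ is nondecreasing, with values at least $1$. For $y\in\ell_\infty$, let $\mu(y)=\sum_k2^{-k}|y(k)|$, and let $\phi(y)$ be the limit of $y$ along a fixed free ultrafilter. Let $X$ be the Dedekind complete lattice of finitely nonzero sequences $x=(x_n)$ in $\ell_\infty$, with the norms
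\[
\rho_p(x)=\sum_nh(p)(n)\,\mu(x_n)+\sup_n|\phi(x_n)|.
\]

Let $H\subseteq X$ be bounded, and put $c_n=\sup_{x\in H}\mu(x_n)$. Suppose that $c_n>0$ for infinitely many $n$, and let $n^+$ be the least such index with $n^+\ge n$. For each $p$ and all large $n$,
\[
h(p)(n)\le h(p)(n^+)\le\frac{\sup_H\rho_p}{c_{n^+}}\le\frac{n}{c_{n^+}}.
\]
This contradicts the choice of $h$. So $H$ is supported on finitely many coordinates. On these coordinates each $\rho_p$ is equivalent to a norm that is additive on the positive cone. Hence $X$ has (B, i).

For fixed $n$, place $\chi_{[k,\infty)}$ in the $n$th coordinate and let $k\to\infty$. This gives a Cauchy sequence. Its limit $e_n\in\hat X_+$ satisfies $\rho_p(e_n)=\rho_p(e_1+\dots+e_n)=1$ for every $p$.
\end{proof}

It remains to treat the order topology. As in \cite{MTT}, the completion will be a product with $c_0$ as a factor, and the other factors will detect the sequences that violate (B, i) in $c_0$.

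Let $W=(0,\infty)^\N$. For $w\in W$, let $\ell_1(w)$ be the $\ell_1$-space with weight $w$. For $g\in c_0$, put $W_g=\{w\in W : g\in\ell_1(w)\}$. Let $\F$ consist of the subsets of $W$ that contain all but countably many points of some $W_g$.

\begin{lem}\label{lem:filter}
$\F$ is a filter closed under countable intersections. If $0\le u\in\ell_\infty\setminus c_0$, then every $F\in\F$ contains some $w$ with $u\notin\ell_1(w)$.
\end{lem}

\begin{proof}
Countably many $g_m\in c_0$ lie in the ideal generated by a single $g\in c_0$, and then $W_g\subseteq\bigcap_mW_{g_m}$. Next, let $F$ contain all but countably many points of $W_g$. Choose an infinite $N\subseteq\N$ on which $|g|$ is summable and $u$ is bounded away from zero. Put $w(n)=1$ on $N$ and $w(n)=2^{-n}$ elsewhere. All positive multiples of $w$ lie in $W_g$, so one of them lies in $F$, and it is as required.
\end{proof}

Let $Y=W\cup\{\infty\}$, where the points of $W$ are isolated and the neighborhoods of $\infty$ are the sets $F\cup\{\infty\}$ with $F\in\F$. Any countably many functions in $C(Y)$ are constant on a common neighborhood of $\infty$. For $\varphi=(\varphi_n)\in C(Y)^\N$, write $\varphi(y)=(\varphi_n(y))_n$. Consider the ideal
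\[
X_0=\{\,\varphi\in C(Y)^\N : \varphi(\infty)\in c_0,\ \varphi(w)\in\ell_1(w)\text{ for all }w\in W\,\}.
\]
Every $x\in c_0$ occurs as $\varphi(\infty)$: take $\varphi=x$ on $W_x\cup\{\infty\}$ and $\varphi=0$ elsewhere. We may also change $\varphi(w)$ freely within $\ell_1(w)$ at countably many $w\in W$.

To obtain Dedekind completeness, we lift $X_0$ to an ideal of a power of $\R$. The next lemma is a form of the embedding of $P$-spaces in extremally disconnected compacta used by A.\ Dow and J.\ van Mill \cite{DvM}. For $u\in\R^D$, let $u^\beta\colon\beta D\to[-\infty,\infty]$ be its continuous extension.

\begin{lem}\label{lem:embed}
There are a discrete space $D$ with $|D|\le2^{2^{\mathfrak c}}$ and a continuous map $j\colon Y\to\beta D$ such that:
\begin{enumerate}
\item the closure of each countable subset of $D$ misses $j(Y)$;
\item each function in $C(Y)$ has the form $u^\beta\circ j$ with $u\in\R^D$.
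\end{enumerate}
\end{lem}

\begin{proof}
Take $\Gamma=\F$ and $M=M_\Gamma$. The measure algebra has cardinality at most $2^{\mathfrak c}$, so $|M|\le2^{2^{\mathfrak c}}$. Define $e\colon Y\to\Omega$ by $e(y)(F)=1$ if and only if $y\in F\cup\{\infty\}$. Fix $z\in\pi^{-1}(0)$. By \eqref{eq:dep} and Lemma \ref{lem:filter}, the map $y\mapsto e(y)\cdot z$ is continuous.

Let $D$ be the set $M$ with the discrete topology, and let $r\colon\beta D\to M$ extend the identity. Since $M$ is extremally disconnected, $r$ has a continuous right inverse $s$ \cite{Gl}. Put $j(y)=s(e(y)\cdot z)$. Below, closures are taken in $\beta D$.

(i) A countable set $N\subseteq M$ is covered by sets $[E_k]$ with $\sum\lambda(E_k)$ arbitrarily small, and then $r(\overline N)\subseteq[\bigcup_kE_k]$. So the clopen set $s^{-1}(\overline N)\subseteq r(\overline N)$ has measure zero, and is empty.

(ii) Since $\pi\circ r\circ j=e$, every clopen subset of $Y$ has the form $j^{-1}(\overline N)$ with $N\subseteq D$. A continuous $\psi\colon Y\to(0,1)$ is locally constant. Taking binary expansions, we can therefore write $\psi=\sum_k2^{-k}\chi_{Y_k}$ with $Y_k=j^{-1}(\overline{N_k})$. Then $u=\sum_k2^{-k}\chi_{N_k}$ satisfies $u^\beta\circ j=\psi$. This remains true if we redefine $u$ to be $1/2$ wherever it equals $0$ or $1$. Now compose with an increasing homeomorphism $(0,1)\to\R$.
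\end{proof}

For $f=(f_n)\in(\R^D)^\N=\R^{D\times\N}$, put $Rf=(f_n^\beta\circ j)_n$, and let
\[
X=\{\,f\in\R^{D\times\N} : Rf\in X_0\,\}.
\]
This is an ideal of $\R^{D\times\N}$, so it is Dedekind complete. The map $R\colon X\to X_0$ is a surjective lattice homomorphism, and changing $f$ at countably many points does not affect $Rf$.

\begin{lem}\label{lem:ordertop}
The order topology of $X$ is generated by the seminorms $|f(t)|$ for $t\in D\times\N$, the seminorms $\|Rf(w)\|_{\ell_1(w)}$ for $w\in W$, and $\|Rf(\infty)\|_\infty$.
\end{lem}

\begin{proof}
We use the following observation twice. Let $(E_t)_{t\in T}$ be Banach lattices, with $|T|\le2^{2^{\mathfrak c}}$. Let $I$ be an ideal of $\prod_tE_t$ that contains the countably supported vectors and is stable under multiplication by $\R^T$. Then for each lattice seminorm $\rho$ on $I$ there is a finite $T_0\subseteq T$ such that $\rho(v)=0$ whenever $v|_{T_0}=0$.

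To see this, let $T_0$ be the set of $t$ such that $\rho$ is nonzero on $E_t$. It is finite, since otherwise a countably supported vector would have infinite seminorm. Let $v\in I$ vanish on $T_0$. Lemma \ref{lem:realcompact}, applied to $\psi\mapsto\rho(\psi v)$ on $\R^T$, gives a finite $G\subseteq T$ with $\rho(v)=\rho(\chi_Gv)$. The latter is zero, which proves the observation.

Now let $\rho$ be a lattice seminorm on $X$. Apply the observation to the ideal $I\subseteq\ker R$ of those $f$ for which the support of each $f_n$ has closure disjoint from $j(Y)$. We obtain a finite $T_0\subseteq D\times\N$. If $0\le f\in\ker R$ and $\eps>0$, then
\[
(f-\eps)^+\in I,\qquad \sqrt f\in\ker R,\qquad f\le(f-\eps)^++\sqrt\eps\sqrt f.
\]
So $\rho(f)=0$ for all $f\in\ker R$ that vanish on $T_0$. Since $R$ maps $\{f\in X : f|_{T_0}=0\}$ onto $X_0$, there is a lattice seminorm $\rho_0$ on $X_0$ with $\rho(f)=\rho_0(Rf)$ whenever $f|_{T_0}=0$.

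Next apply the observation to $\rho_0$ and the ideal $\{\varphi\in X_0 : \varphi(\infty)=0\}$ of $\prod_w\ell_1(w)$. In the same way, we get a finite $T_1\subseteq W$ and a lattice seminorm $\rho_1$ on $c_0$ such that $\rho_0(\varphi)=\rho_1(\varphi(\infty))$ whenever $\varphi|_{T_1}=0$. Lattice seminorms on the Banach lattices $c_0$ and $\ell_1(w)$ are continuous. Splitting off the coordinates in $T_0$ and $T_1$, we see that $\rho$ is dominated by a finite linear combination of the listed seminorms.
\end{proof}

\begin{lem}
With its order topology, $X$ has (B, i) and $\hat X$ does not.
\end{lem}

\begin{proof}
We can prescribe $Rf(\infty)$, finitely many $Rf(w)$ and finitely many $f(t)$ independently. By Lemma \ref{lem:ordertop}, it follows that
\[
\hat X=\R^{D\times\N}\times\prod_{w\in W}\ell_1(w)\times c_0.
\]
The last factor prevents (B, i).

Let $(f^m)\subseteq X_+$ be increasing and bounded. It is Cauchy for the seminorms of the first two kinds, which are additive. Put $x^m=Rf^m(\infty)$, and let $u\in\ell_\infty$ be the pointwise supremum of $(x^m)$. There is $F\in\F$ such that $Rf^m(w)=x^m$ for all $m$ and all $w\in F$. By boundedness and monotone convergence, $u\in\ell_1(w)$ for all $w\in F$. Lemma \ref{lem:filter} gives $u\in c_0$, and hence $x^m\to u$ uniformly.
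\end{proof}

Collecting these results, we obtain the following.

\begin{thm}\label{thm:q2}
(S2) holds for all Hausdorff locally solid vector lattices of type $P$ if and only if $P$ satisfies (P1) and (P2). Otherwise it fails for a Dedekind complete locally convex-solid one. It also fails for a Dedekind complete vector lattice with a Hausdorff order topology.
\end{thm}

\section{Question 3}\label{sec:q3}

\subsection{Background}

An \emph{upper element} of $\hat X$ is the limit of an increasing sequence in $X_+$. For metrizable spaces, (S3) is \cite[Lemma 4.1]{Al}. It is refuted in \cite[Theorem 4.4]{MTT} by giving $C(\R)$ the topology of uniform convergence on compact sets of rationals and on compact sets of irrationals.

\begin{question}
For which types does (S3) hold? Does it hold for Dedekind complete lattices, or for the order topology?
\end{question}

\subsection{Solution}

The construction below serves for all three remaining statements. In place of the rationals and the irrationals, we use the preimages of two disjoint dense subsets of $\Omega=\{0,1\}^\Gamma$ in an extremally disconnected space. We first need two topological lemmas.

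\begin{lem}\label{lem:cont}
Let $K$ be a compact Hausdorff space, $\pi\colon K\to\Omega$ a continuous map, and $G\subseteq\Sigma_i$. If $g\colon\pi^{-1}(G)\to\R$ is continuous on $\pi^{-1}(H)$ for every countable compact $H\subseteq G$, then $g$ is continuous.
\end{lem}

\begin{proof}
We use the fact that $\Sigma_i$ is Fréchet--Urysohn \cite{No}: each point in the closure of a subset is the limit of a sequence from that subset. Let $F$ be the preimage under $g$ of a closed set, and let $z\in\overline F\cap\pi^{-1}(G)$. Given a closed neighborhood $U$ of $z$, there are $z_n\in F\cap U$ with $\pi(z_n)\to\pi(z)$. Let $H$ consist of this convergent sequence and its limit. A cluster point of $(z_n)$ lies in $U$ and in the fiber $\pi^{-1}(\pi(z))$. It also lies in $F$, because $g$ is continuous on $\pi^{-1}(H)$. Thus $z$ is in the closure of $F\cap\pi^{-1}(\pi(z))$. As $g$ is continuous on this fiber, $z\in F$.
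\end{proof}

\begin{lem}\label{lem:split}
If $K\subseteq\sigma_0\cup\sigma_1$ is compact, then so are $K\cap\sigma_0$ and $K\cap\sigma_1$.
\end{lem}

\begin{proof}
By symmetry, it suffices to show that no $t\in\sigma_1$ is in the closure of $K\cap\sigma_0$. Suppose that $t$ is such a point, and choose distinct $q_1,q_2,\ldots$ with $t(q_k)=1$. There are $t_n\in K\cap\sigma_0$ with $t_n(q_k)=1$ for $k\le n$. A cluster point of $(t_n)$ belongs to $K$, and its set of nonzero coordinates is countably infinite. Since $\Gamma$ is uncountable, it lies in neither $\sigma_0$ nor $\sigma_1$, a contradiction.
\end{proof}

A continuous surjection between compact Hausdorff spaces is \emph{irreducible} if no proper closed subset is mapped onto the range. Under such a map, preimages of dense sets are dense. Every compact Hausdorff space is an irreducible image of an extremally disconnected compact space \cite{Gl}. We work in two settings at once.
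\begin{enumerate}[(I)]
\item $\Gamma=P$ has uncountable cofinality, $M=M_\Gamma$, the map $\pi$ is as in Section \ref{sec:prelim}, and $G_i=\Sigma_i$.
\item $\Gamma=\omega_1$, the space $M$ is compact and extremally disconnected, and $\kappa\colon M\to\Omega\times[0,1]$ is irreducible. Here $\pi$ is the first component of $\kappa$, and $G_i=\sigma_i$.
\end{enumerate}
Call a nonempty closed set $Z\subseteq M$ \emph{admissible} if $Z\cap\pi^{-1}(G_i)$ is dense in $Z$ for $i=0,1$. In both settings, $M$ is admissible. Given an admissible $Z$, put
\[
A=Z\cap\pi^{-1}(G_0),\qquad B=\pi^{-1}(G_1),\qquad T=A\cup B.
\]
Thus $A$ and $B$ are disjoint, $B$ is dense in $M$, and both $A$ and $B\cap Z$ are dense in $Z$. We now define a lattice $X_Z$ of continuous functions on $T$.

In setting (I), let $X_Z=C(M)|_T$, which is isomorphic to $L_\infty(\{0,1\}^P)$. We give it the topology of uniform convergence on the sets
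\[
T_p=T\cap\pi^{-1}(\Sigma_{0,p}\cup\Sigma_{1,p})\qquad(p\in P).
\]
By Lemma \ref{lem:tail}, it is Hausdorff and of type $P$.

In setting (II), let $X_Z=C(T)$ with the compact-open topology. The sets $\sigma_i$ are $\sigma$-compact, so $T$ is $\sigma$-compact as well. By Lemma \ref{lem:realcompact}, this topology is the order topology. Being dense in $M$, the space $T$ is extremally disconnected, so $C(T)$ is Dedekind complete \cite[1H, 3N]{GJ}.

In either case, $\hat X_Z$ is a lattice of functions on $T$.

\begin{lem}\label{lem:completion}
Every $g\in\hat X_Z$ has continuous restrictions to $A$ and to $B$. Moreover, $\chi_A\in\hat X_Z$.
\end{lem}

\begin{proof}
Let $H\subseteq G_i$ be countable and compact. The set $T\cap\pi^{-1}(H)$ is contained in some $T_p$ in setting (I), by Lemma \ref{lem:tail}, and it is compact in setting (II). So on this set $g$ is a uniform limit of continuous functions. Now apply Lemma \ref{lem:cont}, with $K=Z$ for $A$ and with $K=M$ for $B$.

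In setting (I), the function $z\mapsto1-\pi(z)(p)$ agrees with $\chi_A$ on $T_p$. In setting (II), let $K\subseteq T$ be compact. By Lemma \ref{lem:split}, some $f\in C(\Omega)$ equals $1$ on $\pi(K)\cap\sigma_0$ and $0$ on $\pi(K)\cap\sigma_1$. Then $f\circ\pi$ agrees with $\chi_A$ on $K$.
\end{proof}

Now take $Z=M$, so that $A$ and $B$ are both dense. The next step follows \cite[Lemma 4.3]{MTT}.

\begin{lem}
If $g\in\hat X_M$ is an upper element and $g\ge\chi_A$, then $g\ge1$ on $B$.
\end{lem}

\begin{proof}
Otherwise there are $c<1$ and a nonempty open $U\subseteq M$ with $g<c$ on $U\cap B$. By density of $B$, every $f\in X_M$ below $g$ satisfies $f\le c$ on $U\cap T$. As $g$ is a pointwise limit of such functions, $g\le c$ on the nonempty set $U\cap A$. This contradicts $g\ge\chi_A$.
\end{proof}

A decreasing sequence with limit $\chi_A$ lies above $\chi_A$ and tends to zero on $B$. So it cannot consist of upper elements, and we have the following.

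\begin{thm}\label{thm:q3}
For every $P$ of uncountable cofinality, (S3) fails for a Hausdorff locally convex-solid topology of type $P$ on $L_\infty(\{0,1\}^P)$. It also fails for a Dedekind complete vector lattice with a Hausdorff order topology.
\end{thm}

\section{Question 4}\label{sec:q4}

\subsection{Background}

The space $X$ has the \emph{generalized (A, 0) property} if every Cauchy net $x_\alpha\downarrow0$ converges to zero. It is \emph{regular} in $\hat X$ if every subset with infimum zero in $X$ has infimum zero in $\hat X$. For metrizable spaces, (S4) follows from \cite[Theorem 6.1]{Al}. The counterexample in \cite[Theorem 5.4]{MTT} is built on a nowhere dense subset of the Cantor set.

\begin{question}
For which types does (S4) hold? Does it hold for Dedekind complete lattices, or for the order topology?
\end{question}

\subsection{Solution}

We keep the notation of Section \ref{sec:q3}. Once a suitable $Z$ has been found, the verification runs as in \cite[Section 5]{MTT}.

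\begin{lem}\label{lem:Z}
In both settings there is a nowhere dense admissible set $Z$.
\end{lem}

\begin{proof}
By Zorn's lemma and compactness, every closed set that $\pi$ maps onto $\Omega$ contains a minimal such set $Z$. Then $\pi|_Z$ is irreducible, so $Z$ is admissible. In setting (II), we choose $Z$ inside $\kappa^{-1}(\Omega\times\{0\})$, which is nowhere dense because $\kappa$ is irreducible.

In setting (I), any minimal $Z$ will do. Indeed, suppose that $[E]\subseteq Z$ with $\lambda(E)>0$. There are closed nowhere dense measurable subsets of $\Omega$ with measure arbitrarily close to $1$. Choose one, $N$, with $\lambda(E\cap N)>0$. The nonempty clopen set $U=[E\cap N]\subseteq Z$ satisfies $\pi(U)\subseteq N$. So $\pi(Z\setminus U)$ is closed and contains the dense set $\Omega\setminus N$. This contradicts minimality.
\end{proof}

\begin{lem}\label{lem:lower}
Let $Z$ be admissible, let $\mathcal D\subseteq X_Z$ have infimum zero in $X_Z$, and let $0\le g\in\hat X_Z$ be a lower bound of $\mathcal D$. Then $g=0$ on $B$. If $Z=M$, then $g=0$ on $A$ as well.
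\end{lem}

\begin{proof}
If $g$ is nonzero on $B$, Lemma \ref{lem:completion} gives $\eps>0$ and a nonempty clopen $U\subseteq M$ with $g>\eps$ on $U\cap B$. Since $B$ is dense, $\eps\chi_U|_T$ is a nonzero lower bound of $\mathcal D$ in $X_Z$, a contradiction. When $Z=M$, the same argument applies to $A$.
\end{proof}

\begin{lem}
Let $Z$ be as in Lemma \ref{lem:Z}. Then $X_Z$ has the generalized (A, 0) property, but it is not regular in $\hat X_Z$.
\end{lem}

\begin{proof}
Let $f_\alpha\downarrow0$ be a Cauchy net. Its limit $g\in\hat X_Z$ is its pointwise infimum, and $g=0$ on $B$ by Lemma \ref{lem:lower}. Suppose that $g$ is nonzero on $A$. Then $g>\eps$ on $U\cap A$ for some $\eps>0$ and some open $U\subseteq M$ that meets $A$. Since $A$ is dense in $Z$, every $f_\alpha$ is at least $\eps$ on $U\cap Z\cap T$, and hence so is $g$. By admissibility, this set contains a point of $B$, a contradiction. Thus $g=0$.

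Next, let $\mathcal D$ consist of the functions $\chi_U|_T$, where $U\supseteq Z$ is clopen. A positive lower bound of $\mathcal D$ in $X_Z$ vanishes on $T\setminus Z$, which is dense in $T$. So $\inf\mathcal D=0$ in $X_Z$. However, $\chi_A$ is a nonzero positive lower bound of $\mathcal D$ in $\hat X_Z$.
\end{proof}

The two settings yield the two parts of the next theorem.

\begin{thm}\label{thm:q4}
For every $P$ of uncountable cofinality, (S4) fails for a Hausdorff locally convex-solid topology of type $P$ on $L_\infty(\{0,1\}^P)$. It also fails for a Dedekind complete vector lattice with a Hausdorff order topology.
\end{thm}

\section{Question 5}\label{sec:q5}

\subsection{Background}

The sublattice $X$ is \emph{order dense} in $\hat X$ if every nonzero element of $\hat X_+$ dominates a nonzero element of $X_+$. For metrizable spaces, (S5) is part of \cite[Theorem 6.1]{Al}. It fails for the topology on $C(\R)$ described in Section \ref{sec:q3}; see \cite[Example 9.8]{Bi} and \cite[Theorem 6.3]{MTT}.

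\begin{question}
For which types does (S5) hold? Does it hold for Dedekind complete lattices, or for the order topology?
\end{question}

\subsection{Solution}

We return to $Z=M$, in either setting.

\begin{prop}
$X_M$ is regular in $\hat X_M$, but it is not order dense.
\end{prop}

\begin{proof}
Regularity is the last assertion of Lemma \ref{lem:lower}. If $f\in X_M$ and $0\le f\le\chi_A$, then $f$ vanishes on the dense set $B$, so $f=0$.
\end{proof}

\begin{rem}
In setting (I), $X_M$ is very close to being complete. Since $B$ is dense, Lemma \ref{lem:tail} shows that on each countable subset of $X_M$ the $L_\infty$-norm equals the supremum over a single $T_p$. So Cauchy sequences are norm Cauchy, and bounded sets are norm bounded. An increasing Cauchy net in the positive cone is bounded, so it has a supremum in $X_M$, and by regularity this supremum is its limit. Therefore $X_M$ is closed in $\hat X_M$ under limits of sequences and of monotone nets. In particular, no iteration of such limits reaches $\chi_A$, which strengthens the failure of (S3).
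\end{rem}

We conclude with the last of the five results.

\begin{thm}\label{thm:q5}
For every $P$ of uncountable cofinality, (S5) fails for a Hausdorff locally convex-solid topology of type $P$ on $L_\infty(\{0,1\}^P)$. It also fails for a Dedekind complete vector lattice with a Hausdorff order topology.
\end{thm}

If $P$ has countable cofinality, Hausdorff spaces of type $P$ are metrizable and Aliprantis's theorems apply. Hence Theorems \ref{thm:q1}, \ref{thm:q2}, \ref{thm:q3}, \ref{thm:q4} and \ref{thm:q5} prove Theorems \ref{thm:A} and \ref{thm:B}.

\section*{AI disclosure}

The results and the text of this paper were produced by an AI system. Unlike the examples in \cite{MTT}, they have not been formalized.

\end{document}
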